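# Linear bottom-quark mass effects in the production of a W or Z boson with b jets at hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading dependence on the bottom-quark mass $m_b$ of the next-to-leading order (NLO) QCD cross sections for $Wb\bar b$ and $Zb\bar b$ production with two tagged jets. The massive and massless differential cross sections differ by a term linear in $m_b$. We give its coefficient in terms of massless tree amplitudes, for all partonic channels and finite jet radius, and show that the remainder is $O(m_b^2\ln^2 m_b)$. Rescaling a massless prediction by the ratio of leading-order cross sections misses the linear term. Including it reduces the error from first to second order in $m_b$. Finally, we obtain the linear terms of leading-order $W+b$-jet production, which cancel or survive depending on how a jet with two bottom quarks is counted.

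## 1. Introduction

Final states with a weak boson $V=W,Z$ and $b$ jets are backgrounds to Higgs-boson and top-quark measurements, and they test the description of heavy flavor in QCD. They are computed both with massive bottom quarks, in the four-flavor-number scheme (4FNS), and with massless ones. To compare or combine the two, one must know the terms that vanish with $m\equiv m_b$.

The NLO corrections to $Vb\bar b$ production were first obtained for $m=0$ [1]. Febres Cordero, Reina and Wackeroth included the full mass dependence [2,3]. They found mass effects mainly where a kinematic variable is comparable to $m$, and approximated them by multiplying the massless NLO result by the ratio of the massive and massless leading-order (LO) results. NLO predictions now exist with up to three more jets [4]. Next-to-next-to-leading order (NNLO) has been reached for massless [5] and massive [6,7] quarks, in the latter case with two-loop amplitudes taken at leading power in $m$. Generet derived the leading-power mass dependence of flavored-jet cross sections at NNLO and found that the power corrections can be significant [8]. Such corrections have been extracted numerically for $b\bar b$ and $b\bar bH$ production [9]. Analytically, the mass dependence is known for small jet radius $R$ through heavy-quark jet functions [10]. Flavor tagging with massive quarks is also the subject of the very recent Ref. [11], with which we have not compared our formulae.

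We also draw on three older ideas. Soft quarks can change the flavor of a jet [12]. The emission of a soft massless quark factorizes on amplitudes in which one hard parton has changed identity [13]. Soft radiation near a jet boundary gives linear power corrections proportional to $1/R$, as in hadronization [14].

In this paper we determine the complete first power correction to the NLO cross sections of Refs. [2,3]. Its $1/R$ limit is implicit in Ref. [10]. To our knowledge, the result for finite $R$, with interference and initial-state contributions, is new, as is the demonstration that there are no other linear terms. We state the result in Section 2, derive it in Section 3, and treat $W+b$-jet production in Section 4. The advance is in the order of the mass expansion. We do not obtain the full linear term at NNLO, and we report no Monte Carlo results.

## 2. Mass effects in $Wb\bar b$ and $Zb\bar b$ production at NLO QCD

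The LO channels are $q\bar q'\to Wb\bar b$ and $q\bar q,gg\to Zb\bar b$. The real corrections contain one light final-state parton, which is a gluon in these channels and a quark or antiquark in the $qg$ and $\bar qg$ channels. We work in the 4FNS with a pole mass, smooth parton densities, and scales that are held fixed as $m$ varies.

Jets are defined with the $k_T$, Cambridge/Aachen or anti-$k_T$ algorithm, with distances in rapidity and azimuth and four-momentum recombination. Jet 1 contains the $b$ and jet 2 the $\bar b$. A third jet may be allowed (*inclusive* case) or vetoed (*exclusive* case). We write a final-state momentum of transverse mass $m_T$ as
$$
k=m_T\,n+k_T\,e,\qquad n=(\cosh y,0,0,\sinh y),\qquad e=(0,\cos\phi,\sin\phi,0),
\tag{1}
$$
with measure $[dk]=k_Tdk_T\,dy\,d\phi/16\pi^3$. Momentum conservation fixes the transverse momentum of $V$ and the momentum fractions $x_{1,2}$, so that
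$$
d\sigma=\sum_{\rm ch}\mathcal L\,|M|^2\,dy_V\prod_{\rm partons}[dk],\qquad
\mathcal L=\frac{\pi f(x_1)f'(x_2)}{x_1x_2\,s^2\,N_{\rm in}} .
\tag{2}
$$
The sum is over channels, $|M|^2$ is summed over all spins and colors, and $N_{\rm in}$ counts the initial spin and color states.

Let $\Phi$ denote $y_V$ together with $(p_T,y,\phi)$ of the two $b$ jets. Let $p_1,p_2$ be the massless momenta with these coordinates, and $d\Phi=[dp_1][dp_2]dy_V$. Our main result is that, at any fixed generic $\Phi$ with jet separation $R_{12}>R$,
$$
\boxed{\;\frac{d\sigma_{\rm NLO}(m)}{d\Phi}=\frac{d\sigma^{(0)}_{\rm NLO}}{d\Phi}+m\,(\mathcal C_1+\mathcal C_2)+O(m^2\ln^2m)\;}
\tag{3}
$$
where
$$
\mathcal C_1=-\frac{\alpha_s}{4\pi^2}\sum_{\rm ch}\mathcal L\;\,{\rm f.p.}\!\int_{\Omega_1}dy\,d\phi\;K(y,\phi).
\tag{4}
$$
Here $\sigma^{(0)}_{\rm NLO}$ is the massless cross section of the same channels, expressed through the 4FNS coupling and parton densities [15]. The coefficient $\mathcal C_2$ follows from $\mathcal C_1$ by exchanging the roles of $b$ and $\bar b$. Both are the same in the inclusive and exclusive cases. We now define the ingredients of Eq. (4).

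The region $\Omega_1$ is the set of directions in which a soft particle joins jet 1 [16]. If $\theta_{1,2}$ are its distances from the two jets, $\Omega_1$ is the disc $\theta_1<R$ without the points that satisfy

- $\theta_2<\theta_1$, for the $k_T$ and Cambridge/Aachen algorithms;
- $\theta_2<R$ and $\theta_2/p_{T2}<\theta_1/p_{T1}$, for the anti-$k_T$ algorithm.

The sum in Eq. (4) is over the real-emission channels. In each of them, remove the $b$ quark, give the light parton the momentum $p_1$ and the $\bar b$ the momentum $p_2$, and set $m=0$. Treat all momenta as outgoing. To each initial- or final-state gluon $i$, and to the $\bar b$, assign the spinors
$$
\psi_i=-T^a\,\not\!\epsilon_i^{\,*}\not\!p_i\,X_i,\qquad\qquad
\psi_{\bar b}=T^a\not\!Y^a\,v(p_2).
\tag{5}
$$
Here $\bar u(p_i)X_i=iM_i$ is the tree amplitude with gluon $i$ replaced by a $b$ quark. Likewise, $\epsilon^*\!\cdot Y^a=iM_{\bar b}$ is the tree amplitude with the $\bar b$ replaced by a gluon. Summing over spins and colors, define
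$$
J_{ij}^\mu=\sum\bar\psi_j\gamma^\mu\psi_i,\qquad c_i=-\frac{p_i\cdot e}{p_i\cdot n},
\tag{6}
$$
where $i,j$ run over the gluons and the $\bar b$. One has $c_i=\cos(\phi-\phi_i)/\cosh(y-y_i)$ in the final state and $c_i=0$ in the initial state. The kernel is
$$
K=\sum_{i,j}\frac{H_{ij}(c_i)-H_{ij}(c_j)}{4\,(p_i\cdot n)(p_j\cdot n)(c_i-c_j)},\qquad
H_{ij}(c)=J_{ij}\cdot(c\,n+e)\;h(c),
\tag{7}
$$
$$
h(c)=\frac1{1-c^2}+\frac{c\,(\pi/2+\arcsin c)}{(1-c^2)^{3/2}} .
\tag{8}
$$
The quotient in Eq. (7) is a derivative when $c_i=c_j$.

If the light parton is a quark or antiquark, $K$ is regular on $\Omega_1$. If it is a gluon, which we label $i=1$, then $K\simeq\pi w_0/\theta_1^3$ near the jet axis, with $w_0=C_F|M_1|^2/p_{T1}$. The finite part is
$$
{\rm f.p.}\!\int K=\lim_{\delta\to0}\Big[\int_{\theta_1>\delta}K-\frac{2\pi^2w_0}{\delta}\Big].
\tag{9}
$$

For isolated jets, $R_{12}>2R$, Eq. (4) becomes
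$$
\mathcal C_1=\frac{\alpha_sC_F}{2p_{T1}}\,F(R)\,\frac{d\sigma_{\rm LO}(0)}{d\Phi}
+\frac{\alpha_sR}{8}\sum_{\rm ch}\mathcal L\sum_{j\ne1}\frac{{\rm Re}\,J_{1j}\cdot n_1}{p_1\cdot p_j}+O(R^2).
\tag{10}
$$
Here $n_1$ is $n$ at $y=y_1$, and the sum is over channels with a final-state gluon. The first term is the contribution of $i=j=1$. It is exact in $R$, with
$$
F(R)=\frac1{2\pi^2}\int_{y^2+\phi^2>R^2}\frac{dy\,d\phi}{\cosh y}\;h\Big(\frac{\cos\phi}{\cosh y}\Big)
=\frac1R-\frac{R^2}{6\pi}+\frac{R^3}{48}-\frac{R^4}{80\pi}+O(R^6),
\tag{11}
$$
where $|\phi|<\pi$. The $qg$ channel, which causes the large NLO correction to $Wb\bar b$ production, enters the linear term only at $O(R^2)$.

The LO cross section is a smooth function of $m^2$. The rescaling of Refs. [2,3] therefore contains no linear term, and its error is of first order in $m$. Equation (3) replaces it by
$$
d\sigma_{\rm NLO}(m)=\frac{d\sigma_{\rm LO}(m)}{d\sigma_{\rm LO}(0)}\,d\sigma^{(0)}_{\rm NLO}+m\,(\mathcal C_1+\mathcal C_2)\,d\Phi+O(\alpha_s^3m^2\ln^2m),
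\tag{12}
$$
which requires no massive loop amplitude. For narrow jets the new term is positive, so the massless limit is approached from above. Extrapolations to $m=0$, such as the one made at NLO in Ref. [6], should allow for this slope.

As an illustration, take $\alpha_s=0.118$, $m=4.75$ GeV and $R=0.4$. For two jets with $p_T=50$ GeV, the first term of Eq. (10) and its counterpart for jet 2 add 3.7% of the LO cross section, while $m^2/p_T^2=0.9\%$. At $p_T=200$ GeV these numbers are 0.9% and 0.06%. The expansion is asymptotic, and the quadratic terms matter unless $m\ll p_TR$.

## 3. Derivation of the small-mass expansion

We first establish two facts. We then show that linear terms arise only when a bottom quark is soft, and compute that contribution.

**Evenness in $m$.** A closed bottom-quark trace has as many vertices as it has propagators and spin sums. Each of these supplies either one Dirac matrix, possibly with a $\gamma_5$, or one power of $m$. Terms odd in $m$ therefore contain an odd number of Dirac matrices and vanish. Spin-summed squared amplitudes depend explicitly only on $m^2$.

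**An angular integral.** Let $\ell$ be the momentum of the light parton and $k$ that of a bottom quark. Let $\vec\theta=(\theta_y,\theta_\phi)$ be their separation and put $\mu=m/k_T$. Then
$$
\ell\cdot k=\ell_Tk_TD,\qquad D=\sqrt{1+\mu^2}\,\cosh\theta_y-\cos\theta_\phi .
$$
Suppose that $N$ is smooth in $\vec\theta$, $\mu^2$ and further parameters, and vanishes at $\vec\theta=0$, $\mu=0$. Over a fixed neighborhood of $\vec\theta=0$,
$$
\int d^2\theta\,\frac{N}{D^2}=A\ln\mu^2+B,
\tag{13}
$$
with $A$ and $B$ smooth in $\mu^2$ and the parameters.

To prove this, note that $D$ has a nondegenerate minimum $D_0$, equal to $\mu^2$ times a smooth positive function. By the Morse lemma there are local coordinates $\vec r$, smooth in $\mu^2$, in which $D=D_0+r^2$. The average of $N$ times the Jacobian over the direction of $\vec r$ is a smooth function of $r^2$. Expand it about $r^2=-D_0$ as $N_0+N_1D+N_2(r^2)D^2$. The hypothesis gives $N_0=O(\mu^2)$, so $N_0/D_0$ is smooth. Integrating over $r^2$ gives Eq. (13), with the logarithm coming from $N_1$.

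In $4-2\varepsilon$ dimensions the measure gains a factor $r^{-2\varepsilon}$, and $\ln\mu^2$ is replaced by $(1-\mu^{-2\varepsilon})/\varepsilon$.

**Hard bottom quarks.** At fixed $\Phi$ the Born momenta are smooth in $m^2$. So are the Born term and the initial-state collinear counterterms.

The virtual correction is a combination of scalar one-loop integrals with coefficients rational in $m^2$ and the momenta. These integrals consist of logarithms and dilogarithms, with total weight at most two [17]. Their only square roots are those of Källén functions and of the Cayley determinants of boxes. The radicands $\lambda(m^2,m^2,0)$ and $\lambda(0,m^2,m^2)$ vanish identically. Those that involve hard invariants are nonzero at $m=0$ for generic $\Phi$.

All arguments thus have Laurent expansions in $m^2$, and the virtual correction expands in $m^{2j}\ln^pm$ with integer $j$ and $p\le2$. Negative $j$ are absent because one-loop mass singularities are logarithmic [18].

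In the real correction we insert
$$
1=\chi(k_{Tb})+\chi(k_{T\bar b})+\big[1-\chi(k_{Tb})-\chi(k_{T\bar b})\big].
$$
The function $\chi$ is smooth, equals one below $\Lambda/2$ and vanishes above $\Lambda$. The scale $\Lambda$ is independent of $m$ and is chosen sufficiently small for the given $\Phi$.

In the last term both bottom quarks are hard. They stay away from the beams, and from each other since they end up in different jets. Outside small cones around them, the only singularities occur when $\ell$ is soft or collinear to a beam. Their location does not depend on $m$, and the functions multiplying the singular factors are smooth in $m^2$. The clustering and veto boundaries are independent of $m$ if $\ell$ forms its own jet. Otherwise they move by $O(\ell_Tm^2)$, which changes the integral by $O(m^2)$.

Inside a cone, $\ell_T^2|M|^2=N/D^2$ with $N$ smooth down to $\ell_T=0$. The massless squared amplitude grows only as $\theta^{-2}$, so $N$ vanishes at $\theta=\mu=0$ and Eq. (13) applies. The integral over $\ell_T$ adds one pole in $\varepsilon$, and hence at most one more logarithm.

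After the poles cancel, the contributions considered so far sum to a polynomial in $\ln m$ plus $O(m^2\ln^2m)$.

**A soft bottom quark.** Let $k$ be the momentum of the $b$, with $k_T<\Lambda$. The $b$ must share jet 1 with the light parton, and the $\bar b$ alone forms jet 2. This contribution is finite in four dimensions. We write it as $\int dk_T\,\chi\,G(k_T,\mu)$, where $G$ includes the angular integral and the sum over channels.

Consider first $\mu\le1$, and use $(k_T,\mu^2,\vec\theta)$ as independent variables, so that
$$
k=k_T\big(\sqrt{1+\mu^2}\,n+e\big),\qquad m^2=k_T^2\mu^2 .
$$
By the implicit function theorem, $\ell-p_1$ is $k_T$ times a smooth function. The same then holds for the displacement of the angular boundary from that of $\Omega_1$.

A propagator is small only if it carries the sum of $k$ and one hard parton momentum. A tree diagram has at most one such propagator, and the spin sum $\not\!k+m$ supplies a factor $k_T$. Hence $k_T|M|^2=N/D^2$ with $N$ smooth down to $k_T=0$. Again $N$ vanishes at $\theta=\mu=0$. Equation (13) gives
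$$
G=A(k_T,\mu^2)\ln\mu^2+B(k_T,\mu^2).
$$

Define $G^{\rm as}=A(k_T,0)\ln\mu^2+B(k_T,0)$. Let $G_0(\mu)$ and $G_0^{\rm as}(\mu)$ be the limits of $G$ and $G^{\rm as}$ for $k_T\to0$ at fixed $\mu$. Taylor's theorem gives
$$
G_0-G_0^{\rm as}=O\big(\mu^2(1+|\ln\mu|)\big),\qquad
(G-G^{\rm as})-(G_0-G_0^{\rm as})=O\big(k_T\mu^2(1+|\ln\mu|)\big).
\tag{14}
$$
The moving boundary respects the second estimate. The integrand is smooth there, and the $\mu$-dependent part of the displacement is $O(k_T\mu^2)$. Integrated over $m<k_T<\Lambda$, the second estimate gives $O(m^2\ln^2m)$.

For $k_T<m$, every small propagator denominator is at least of order $m$ times a hard scale. There $G-G_0=O(k_T)$ and $G^{\rm as}-G^{\rm as}_0=O(k_T(1+|\ln\mu|))$, and both integrate to $O(m^2)$. Using the first estimate to extend the range to infinity, we obtain
$$
\int dk_T\,\chi\,G=\int dk_T\,\chi\,G^{\rm as}+\int_0^\infty dk_T\,\big(G_0-G_0^{\rm as}\big)+O(m^2\ln^2m).
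\tag{15}
$$

The first term is a polynomial in $\ln m$. Since the observable is infrared safe at NLO, the polynomials from all contributions add up to $d\sigma^{(0)}_{\rm NLO}/d\Phi$ [15,18]. The integrand of the second term depends only on $m/k_T$, so this term is exactly proportional to $m$. The soft $\bar b$ is treated in the same way. This establishes the form of Eq. (3).

**The coefficient.** The diagrams with a small propagator contain $b^*\to bg$ on a gluon leg or $g^*\to b\bar b$ on the $\bar b$ leg. When $k$ and $m$ are scaled to zero together, they give
$$
iM\simeq g_s\,\bar u(k)\sum_i\frac{\psi_i}{2p_i\cdot k},
$$
with the spinors of Eq. (5). For a given helicity of the $\bar b$, each $\psi_i$ is an odd number of Dirac matrices acting on $v(p_2)$. All $\psi_i$ then have the same chirality, so $\bar\psi_j\psi_i=0$ and the mass term of the spin sum drops out. Thus
$$
G_0=\frac{\alpha_s}{4\pi^2}\sum_{\rm ch}\mathcal L\int_{\Omega_1}dy\,d\phi\;k_TS,\qquad
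S=\sum_{i,j}\frac{J_{ij}\cdot k}{4\,(p_i\cdot k)(p_j\cdot k)} .
\tag{16}
$$

Transversality and the Ward identity $p_2\cdot Y^a=0$ imply $\not\!p_i\psi_i=0$. Hence $J_{ij}\cdot p_i=J_{ij}\cdot p_j=0$. The diagonal currents are $J_{ii}=4\,{\rm sgn}(p_i^0)\,C_i|M_i|^2p_i$, with $C_i=C_F$ for a gluon and $C_{\bar b}=T_R$.

Next we use $p_i\cdot k=(p_i\cdot n)(m_T-c_ik_T)$ and the partial fractions
$$
\frac{J\cdot k}{(m_T-c_ik_T)(m_T-c_jk_T)}=\frac1{c_i-c_j}\left[\frac{J\cdot(c_in+e)}{m_T-c_ik_T}-\frac{J\cdot(c_jn+e)}{m_T-c_jk_T}\right].
$$
Only one radial integral is left:
$$
\int_0^\infty dk_T\left[\frac{k_T}{m_T-c\,k_T}-\frac1{1-c}\right]=-m\,h(c).
\tag{17}
$$
To verify it, put $k_T=m\sinh t$ and $c=\tanh t_0$. The first term has the primitive
$$
m\cosh t_0\,\big[\cosh(t+t_0)-\sinh t_0\cosh t_0\,\arctan\sinh(t-t_0)\big],
$$
and its values at the end points give Eq. (8).

Outside a disc $\theta<\delta$ around the jet axis, the radial and angular integrals can be exchanged. This region contributes $-m\int K$, apart from the prefactor in Eq. (16).

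Inside the disc, $k_TS=w(\vec\theta,\mu^2)/D$ with $w$ smooth. Because $J_{1j}\cdot p_1=0$, we have $w(0,0)=w_0$, with $w_0=0$ if the light parton is not a gluon. After averaging over $\vec\theta\to-\vec\theta$,
$$
k_TS=\frac{2w_0}{\theta^2+\mu^2}+E,
$$
where $E$ is bounded and $\partial E/\partial\mu^2=O(1/(\theta^2+\mu^2))$. The first term, with its asymptotic form subtracted, contributes
$$
2\pi w_0\int_0^\infty dk_T\,\ln\Big(1+\frac{m^2}{\delta^2k_T^2}\Big)=\frac{2\pi^2w_0\,m}{\delta}.
$$
For the second, $|E(\mu)-E(0)|\le{\rm const}\times\min(1,\mu^2/\theta^2)$. Its integral over $k_T$ is $O(m/\theta)$, and over the disc it is $O(m\delta)$. Letting $\delta\to0$ gives Eqs. (4) and (9), and completes the derivation of Eq. (3).

**Isolated jets.** Set $y_1=\phi_1=0$. The $i=j=1$ term of $K$ is $w_0h(c_1)/\cosh y$. With $\zeta=y+i\phi$, Eq. (8) gives
$$
\frac{h(c_1)}{\cosh y}=\pi\,\frac{{\rm Re}\cosh\zeta}{|\sinh\zeta|^3}+\frac{h(-c_1)}{\cosh y}=\frac{\pi}{\theta^3}+O(1).
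\tag{18}
$$
Averaged over the direction of $\vec\theta$, the two terms are $\pi\theta^{-3}[1-\theta^4/16+O(\theta^8)]$ and $1/3+\theta^2/20+O(\theta^4)$. Their finite-part integral over the disc is $-2\pi^2$ times the series in Eq. (11).

The integral form of Eq. (11) follows because the finite part over the whole cylinder vanishes. Indeed, the even part of $h$ is $\sum_{j\ge0}c^{2j}(2j)!!/(2j-1)!!$, so that
$$
\int_{-\pi}^{\pi} d\phi\,h(c_1)=2\pi\coth^2y .
$$
The region $|y|>\eta$ therefore gives $4\pi/\sinh\eta$. By Eq. (18), the finite part over the strip $|y|<\eta$ is $-4\pi/\eta+O(\eta)$. The sum is independent of $\eta$ and tends to zero with it, so it vanishes.

The terms of $K$ with exactly one index equal to 1 are
$$
\frac{\pi}{2p_{T1}\theta^3}\sum_{j\neq1}\frac{{\rm Re}\,J_{1j}\cdot\tau}{p_j\cdot(p_1/p_{T1}+\tau)}+O(1),\qquad \tau=(0,0,\tan\phi,\tanh y).
$$
The part linear in $\tau$ averages to zero. Since $J_{1j}$ is orthogonal to $p_1$ and $p_j$, the average of $(J_{1j}\cdot\tau)(p_j\cdot\tau)$ is $\theta^2(J_{1j}\cdot n_1)(p_1\cdot p_j)/2p_{T1}$ to leading order. Integrating over the disc gives the second term of Eq. (10). All other terms of $K$ are bounded and contribute $O(R^2)$.

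**A check.** The $1/R$ term can be obtained independently from the quasi-collinear splitting function [18]. Let the $b$ keep a fraction $z$ of the momentum in $b\to bg$, and put $\rho=m/(p_TR)$. The mass lowers the probability of a splitting with $\theta>R$ by
$$
\frac{\alpha_sC_F}{2\pi}\,dz\left[\frac{1+z^2}{1-z}\ln\Big(1+\frac{\rho^2}{z^2}\Big)+\frac{2z}{1-z}\,\frac{\rho^2}{z^2+\rho^2}\right].
$$
The integral over $0<z<z_0<1$ is $\alpha_sC_F\rho/2+O(\rho^2\ln\rho)$, in agreement with Eq. (10). This also explains the sign. A soft $b$ that leaves the jet takes the tag with it, and the mass makes this less likely.

**Extensions.** A smooth weight depending on the jet four-momenta can be absorbed in $\mathcal L$. This covers smeared bins of the $m_{b\bar b}$ distribution.

If the tag requires $k_T>\kappa$ with $\kappa/m$ fixed, one subtracts $\int_0^\kappa dk_T\,G_0$ from $m\,\mathcal C_1$. Since $k_TS$ is bounded in this range, the change is $O(R^2)$.

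Resolved light jets can be included in $\Phi$. They add gluons to the sums over $i,j$, and further singularities whose location is independent of $m$. Equations (3) and (4) therefore also hold for $Vb\bar b$ plus any number of jets at NLO, for the subprocesses with one $b\bar b$ pair.

## 4. Mass effects in $W+b$-jet production

The cross section compared with Tevatron data in Ref. [3] counts $b$ jets instead of events. At LO in the 4FNS it comes from $q\bar q'\to Wg^*\to Wb\bar b$. As in Ref. [19], we separate jets containing one bottom quark, $\sigma_{(b)}$, from jets containing both, $\sigma_{(b\bar b)}$. At fixed $y_W$ and fixed $(p_T,y,\phi)$ of the counted jet, we find
$$
\begin{aligned}
d\sigma_{(b\bar b)}&=d\sigma^{\rm LP}_{(b\bar b)}+\alpha_sT_R\,\frac{m}{p_T}\,F(R)\,d\sigma_{Wg}+O(m^2\ln^2m),\\
d\sigma_{(b)}&=d\sigma^{\rm LP}_{(b)}-\alpha_sT_R\,\frac{m}{p_T}\,F(R)\,d\sigma_{Wg}+O(m^2\ln^2m).
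\end{aligned}
\tag{19}
$$
Here $\sigma_{Wg}$ is the Born cross section for $q\bar q'\to Wg$. The leading-power term $\sigma^{\rm LP}_{(b)}$ is the massless result, and $\sigma^{\rm LP}_{(b\bar b)}$ is linear in $\ln m$. The dependence on $R$ is exact.

For the first line, take the $b$ soft and let the $\bar b$, of momentum $\bar k$, play the role of the light parton. With $\xi=k_T/\bar k_T$, the gluon virtuality is $2k_T\bar k_TD$, where now
$$
D=\sqrt{(1+\mu^2)(1+\xi^2\mu^2)}\,\cosh\theta_y-\cos\theta_\phi+\xi\mu^2 .
$$
This function has the properties used to prove Eq. (13), so Section 3 applies. There is no external gluon, and $S=T_R|M_{Wg}|^2/(p\cdot k)$, with $p$ the massless jet momentum. The linear term is the first term of Eq. (10), with $C_F\to T_R$ and $\sigma_{\rm LO}\to\sigma_{Wg}$. A soft $\bar b$ contributes equally.

For the second line, the $b$ is integrated over all directions outside the jet, where $p\cdot k$ is comparable to $p_Tk^0$. Let $U$ be the difference between $\mathcal L|M|^2$ and its soft limit. Expanding the numerator and the gluon propagator shows that $U=O(1)$, $\partial U/\partial k=O(1/k^0)$ and $\partial U/\partial m^2=O(1/(k^0)^2)$. Switching off the mass at fixed $(k_T,y,\phi)$ therefore changes $U$ by $O(\min(1,\mu^2))$.

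Beyond the kinematic limit $U$ falls as $1/k^0$, so the rapidity integral adds one logarithm of $k_T$. The mass dependence of $\int[dk]\,U$ is thus $O(m^2\ln^2m)$. The mass dependence of the soft limit follows from Eqs. (17) and (11). Adding the contribution with $b$ and $\bar b$ exchanged gives the second line.

The linear terms cancel in the sum of the two lines. At this order, a tag that accepts any jet containing a bottom quark has only quadratic power corrections. If flavor is instead counted modulo two, as is usual in massless calculations, only $\sigma_{(b)}$ is kept and the linear term survives. Because $\sigma_{(b)}$ is itself of order $\alpha_s\sigma_{Wg}$, the relative correction is of order $m/(p_TR)$, with no suppression by $\alpha_s$. The same mechanism may contribute to the large power corrections reported for this flavor definition in Ref. [8], but we have not tested this numerically.
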